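\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\tfp}[2]{\langle #1{:}#2\rangle_2}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A universal cohomology theory for trivalent graphs]{A Universal Cohomology Theory for Planar Trivalent Graphs with Perfect Matchings}
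\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge defined a three-variable bracket for planar trivalent graphs with perfect matchings and categorified one of its specializations. We categorify the whole bracket by a single triply graded cohomology that is independent of the plane embedding. This answers his question about the four color polynomial. The associated cohomology of a graph extends to nonplanar graphs with no choice of surface, and its Euler characteristic counts the $4$-cycle and $8$-cycle double covers of every trivalent graph. We also prove that the $2$-factor polynomial detects the ungraph, and that it fails to detect three disjoint circles.
\end{abstract}

\maketitle

\section{Introduction}

Penrose \cite{Penrose} computed the number of $3$-edge colorings of a planar trivalent graph by resolving edges and counting circles. Baldridge \cite{B} observed that, once a perfect matching is chosen, this procedure becomes a bracket with three free parameters. He asked which specializations of the bracket come from a cohomology theory, in the way that the Jones polynomial comes from Khovanov homology \cite{Kh}, and he constructed one for the $2$-factor polynomial. The hard part of his proof is that the cohomology does not depend on how the graph is drawn in the sphere.

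The $2$-factor polynomial sees only the $3$-edge colorings that are constant on the chosen matching \cite{BLM}. The specializations that see all colorings were left without an invariant cohomology in \cite{B}. In this paper we construct one theory that accounts for every specialization at once.

\subsection{Statements of the main theorems}
Let $G$ be a planar trivalent graph with perfect matching $M$, drawn in the sphere. Each edge of $M$ can be replaced by two parallel arcs or by two crossing arcs. For $S\subset M$, let $k(S)$ be the number of immersed circles obtained by crossing the edges of $S$ and no others. Baldridge's \emph{generalized invariant} is
\[
\cG(A,B,C)=\sum_{S\subset M}A^{|M|-|S|}B^{|S|}C^{k(S)}.
\]
Its specializations include the \emph{$2$-factor polynomial} $\tfp{G}{M}=\cG(1,-q,q+q^{-1})$, the \emph{four color polynomial} $P_4(G,M)=\cG(1,-q,q+1+q^{-1})$, and the \emph{Penrose polynomial} $\cG(1,-1,\lambda)$. The value $P_4(G,M)(1)$ is the number of $3$-edge colorings of $G$. All vector spaces below are over $\F=\mathbb Z/2$.

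\begin{Theorem}\label{thm:A}
There is a finite dimensional triply graded cochain complex, built on the hypercube of states, whose isomorphism class depends only on the pair $(G,M)$. Its cohomology $\bH^{i,j,m}(G,M)$ satisfies
\begin{equation}\label{eq:euler}
\sum_{i,j,m}(-1)^i\,t^jr^m\dim \bH^{i,j,m}(G,M)=\cG\bigl(1,\,-t,\ t+t^{-1}+r+r^{-1}\bigr),
\end{equation}
and this polynomial determines $\cG$. A direct summand of $\bH(G,M)$, suitably regraded, has graded Euler characteristic $P_4(G,M)$.
\end{Theorem}

The last sentence answers the question posed in \cite[Section 3]{B} after the definition of $P_4$. The theory $\bH$ is the member $a=2$ of a family $H_a$, $a\ge1$, in which $H_1$ is Baldridge's cohomology.

Invariants of a planar trivalent graph without a matching are obtained by blowing up its vertices. The second theorem removes the hypothesis of planarity from these invariants. A \emph{$2^a$-cycle double cover} is a family of even subgraphs, indexed by $\F^a$ and possibly empty, that contains each edge exactly twice.

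\begin{Theorem}\label{thm:B}
Every finite graph $G$ has cohomology groups $H_a(G)$, defined without an embedding, that agree with those of the blow-up when $G$ is planar and trivalent. There is a spectral sequence from $H_a(G)$ to a graded space $\widehat H_a(G)$ with the following properties.
\begin{enumerate}
\item $\widehat H_a(G)\neq0$ if and only if $G$ has a nowhere-zero $\F^a$-flow.
\item If $a\le3$, then $\widehat H_a(G)$ vanishes in odd degrees. This is false for $a=4$.
\item If $G$ is trivalent and $a\in\{2,3\}$, then the Euler characteristic of $H_a(G)$ is the number of $2^a$-cycle double covers of $G$.
\end{enumerate}
\end{Theorem}

Both counts in (3) can be read from $\bH(G)=H_2(G)$. At $t=1$ its graded Euler characteristic is a polynomial $P(G,\lambda)$ in $\lambda=2+r+r^{-1}$, and the counts are $P(G,4)$ and $P(G,8)$. In particular, $P(G,4)>0$ exactly when the trivalent graph $G$ is $3$-edge colorable. This fails for the Penrose polynomial of a nonplanar ribbon graph, which can vanish identically for $K_{3,3}$ \cite{BM}.

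The third theorem concerns the \emph{ungraph}, a single circle with no vertices. Baldridge asked whether any other pair has its $2$-factor polynomial or its cohomology \cite[Section 3.3]{B}. We answer this even up to normalization, which is the graph version of asking whether the Jones polynomial detects the unknot.

\begin{Theorem}\label{thm:C}
For a nonempty planar trivalent graph $G$ with perfect matching $M$, the following are equivalent:
\begin{enumerate}
\item $\tfp GM=\pm q^\ell(q+q^{-1})$ for some integer $\ell$;
\item $\dim H_1(G,M)=2$;
\item $G\setminus M$ is a single cycle, and no two edges of $M$ are interlaced on it.
\end{enumerate}
In this case $\tfp GM=q^{-|M|}(q+q^{-1})$. Hence the polynomial and the cohomology each detect the ungraph. On the other hand, there is a connected pair that has the $2$-factor polynomial of three disjoint circles and a different cohomology.
\end{Theorem}

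The example proves the conjecture in \cite[Section 3.3]{B} that two pairs can have equal $2$-factor polynomials and different cohomologies.

\subsection{Earlier work and the idea of the construction}
Baldridge and McCarty \cite{BM} categorified the bracket with loop value $n$, for each positive integer $n$, and gave spectral sequences that converge to spaces of colorings. Their theory for $n=3$ has Euler characteristic $P_4$. It is proved to be an invariant of the ribbon graph, and a change of plane embedding changes the ribbon graph. Other categorifications of the Penrose polynomial are due to Kauffman \cite{Ka} and to Collison and Tubbenhauer \cite{CT}. We do not know of a proof that any of these is independent of the plane embedding.

We show that Baldridge's complex is built functorially from a single binary vector space, essentially an isotropic system in the sense of Bouchet \cite{Bo}, and that flips act linearly on that space. One may then replace each state space and each edge map by its tensor square. The square has two quantum gradings, and they separate the weight of a crossing from the value of a circle.

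The use of binary linear algebra to prove invariance is modeled on the mutation theorems of Bloom \cite{Bl} and Wehrli \cite{We}, and on Nikonov's homology of graph-links \cite{Ni}. The spectral sequences follow Lee \cite{Lee}, Turner \cite{Tu} and \cite{BM}. Up to normalization, $P(G,\lambda)$ is the Penrose polynomial of the cycle matroid, introduced by Aigner and Mielke \cite{AM}. Part (3) of Theorem~\ref{thm:B} uses the main lemma of OpenAI's proof of the cycle double cover conjecture \cite{OAI,Oum}. The proof of Theorem~\ref{thm:C} resembles Fiedler's argument for positive links \cite{Fi}.

We do not achieve the larger goal of \cite{B}, a cohomological proof of the four color theorem. That theorem says that $\widehat H_2(G)\ne0$ for every bridgeless planar graph, and we have no independent proof of this nonvanishing.

\subsection{Outline of the paper}
Section~\ref{sec:graphs} attaches a vector space to a plane graph with a perfect matching. Section~\ref{sec:poly} proves the polynomial part of Theorem~\ref{thm:C}. The cohomology is defined in Section~\ref{sec:coh}, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:flip}. Section~\ref{sec:ex} contains computations and the rest of the proof of Theorem~\ref{thm:C}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:all}.

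\section{Planar trivalent graphs}\label{sec:graphs}

Graphs are finite and may have loops and parallel edges. As in \cite{B}, until Section~\ref{sec:all} a trivalent graph may also have components that are circles with no vertices. Such a circle counts as one edge outside the matching.

\subsection{Flip moves and states}
Let $\Gamma\subset S^2$ be a plane graph of $G$. A \emph{flip} reflects a disk whose boundary avoids the vertices and meets $\Gamma$ transversely in at most two points. We use the following form of Whitney's theorem \cite{Wh}.

\begin{theorem}[{\cite[Theorem 2.1]{B}}]\label{thm:whitney}
Any two plane graphs of a connected planar trivalent graph are related by flips and isotopies.
\end{theorem}

Draw an edge $e\in M$ vertically. Label the two other half-edges at its top end $NW$ and $NE$, and those at its bottom end $SW$ and $SE$. The \emph{$0$-smoothing} of $e$ joins $NW$ to $SW$ and $NE$ to $SE$. The \emph{$1$-smoothing} joins $NW$ to $SE$ and $NE$ to $SW$. The \emph{state} $S\subset M$ has $1$-smoothings on $S$ and $0$-smoothings on the rest of $M$.

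\subsection{Coloring systems}

\begin{definition}
A \emph{coloring system} on a finite set $M$ is a finite dimensional vector space $Z$ with linear maps $u,s:Z\to\F^M$ such that
\begin{equation}\label{eq:iso}
u(c)\cdot s(c')=u(c')\cdot s(c)\qquad\text{for all }c,c'\in Z.
\end{equation}
An isomorphism is a linear isomorphism that commutes with $u$ and $s$. The \emph{null space} is $N=\ker u\cap\ker s$. For $S\subset M$, put
\[
W_S=\{c\in Z:\ s_e(c)=0\text{ for }e\notin S,\ \ s_e(c)=u_e(c)\text{ for }e\in S\},\qquad k(S)=\dim W_S.
\]
\end{definition}

Choosing a complement to $N$ shows that a coloring system is determined up to isomorphism by $\dim N$ and by the image of $(u,s)$ in $\F^M\oplus\F^M$.

Let $Z(\Gamma)$ be the space of functions $c$ from the edges outside $M$ to $\F$ such that
\[
c(NW)+c(NE)+c(SW)+c(SE)=0
\]
at every $e\in M$. Define
\[
u_e(c)=c(NW)+c(NE),\qquad s_e(c)=c(NW)+c(SW).
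\]
These do not change if the picture of $e$ is turned upside down or reflected.

\begin{lemma}\label{lem:system}
$Z(\Gamma)$ is a coloring system. Its subspace $W_S$ consists of the functions that are constant on each circle of the state $S$, so the two meanings of $k(S)$ agree. Its null space consists of the functions that are constant on each component of $G$.
\end{lemma}

\begin{proof}
Eliminating $c(SE)$ and $c'(SE)$ and expanding gives
\[
u_e(c)s_e(c')+u_e(c')s_e(c)=\sum_{h\in\{NW,NE,SW,SE\}}c(h)c'(h).
\]
In the sum over all $e\in M$, each edge outside $M$ contributes twice or not at all. This proves \eqref{eq:iso}. The condition $s_e(c)=0$ says that $c$ is constant along both arcs of the $0$-smoothing, and $s_e(c)=u_e(c)$ says the same for the $1$-smoothing. Finally, $u_e(c)=s_e(c)=0$ says that all four values at $e$ are equal.
\end{proof}

\begin{lemma}\label{lem:three}
In any coloring system, let $e\notin S$ and $S'=S\cup\{e\}$. Then exactly one of the following holds:
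\begin{enumerate}
\item \emph{(merge)} $W_{S'}$ is the hyperplane $u_e=0$ in $W_S$;
\item \emph{(split)} $W_S$ is the hyperplane $u_e=0$ in $W_{S'}$;
\item \emph{(neutral)} $W_S=W_{S'}$, and $u_e$ vanishes on this space.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $W_S\cap W_{S'}$ is the kernel of $u_e$ on either space. For $c\in W_S$ and $c'\in W_{S'}$, Equation~\eqref{eq:iso} gives
\[
0=\sum_{f\in S'}u_f(c)u_f(c')+\sum_{f\in S}u_f(c')u_f(c)=u_e(c)u_e(c').
\]
So $u_e$ vanishes on at least one of the two spaces.
\end{proof}

\section{The \texorpdfstring{$2$}{2}-factor polynomial detects the ungraph}\label{sec:poly}

Write $n=|M|$, $\delta=q+q^{-1}$, and
\[
b(q)=\tfp GM=\sum_{S\subset M}(-q)^{|S|}\delta^{k(S)}.
\]
We compare the lowest term of $b$ with its behavior at $q=-1$.

\begin{lemma}\label{lem:low}
The term of lowest degree in $b(q)$ is $q^{-k(\emptyset)}$.
\end{lemma}

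\begin{proof}
A state with one $1$-smoothing has exactly one double point. Two distinct closed curves in the sphere cannot cross exactly once, so passing from $\emptyset$ to $\{e\}$ does not split a circle. Every later change adds at most one circle. Hence $k(S)\le k(\emptyset)+|S|-1$ for $S\ne\emptyset$, and such a state contributes only in degrees at least $|S|-k(S)>-k(\emptyset)$.
\end{proof}

\begin{lemma}\label{lem:binor}
If $G\setminus M$ has $\gamma$ cycles, then $b(-1)=(-1)^n(-2)^\gamma$. If $\gamma=1$, then $b'(-1)=n\,b(-1)$.
\end{lemma}

\begin{proof}
There are three ways to pair the four half-edges at $e\in M$: the two smoothings, and \emph{deletion}, which joins $NW$ to $NE$ and $SW$ to $SE$. Fix pairings at all other edges of $M$. The three choices at $e$ then give $k$, $k$ and $k+1$ circles in some order, and
\[
(-2)^k+(-2)^k+(-2)^{k+1}=0.
\]
This is Penrose's binor identity. It shows that in the sum $b(-1)=\sum_S(-2)^{k(S)}$, summing over the two smoothings of an edge is the same as deleting it and changing the sign. Deleting all $n$ edges leaves $\gamma$ circles, which proves the first formula.

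Since $\delta'(-1)=0$, we have
\[
b'(-1)=-\sum_S|S|(-2)^{k(S)}=-\sum_{e\in M}\ \sum_{S\ni e}(-2)^{k(S)}=(-1)^n\sum_{e\in M}(-2)^{k_e},
\]
where $k_e$ is the number of circles when $e$ has the $1$-smoothing and the other edges of $M$ are deleted. If $\gamma=1$, then $e$ is a chord lying on one side of an embedded circle. Its $0$-smoothing gives two circles, so its $1$-smoothing gives one. Thus every $k_e$ equals $1$.
\end{proof}

\begin{proposition}\label{prop:detect}
Conditions (1) and (3) of Theorem~\ref{thm:C} are equivalent, and they imply $b(q)=q^{-n}\delta$.
\end{proposition}

\begin{proof}
Suppose that $b=\pm q^\ell\delta$. Then $|b(-1)|=2$, so $\gamma=1$. Also $b'(-1)/b(-1)=-\ell$, so $\ell=-n$. Lemma~\ref{lem:low} now gives $k(\emptyset)=n+1$.

Start from the cycle $G\setminus M$ and give its chords the $0$-smoothing one at a time. Each step adds at most one circle, so every step must add one, whatever order is used. If $e$ and $f$ were interlaced, then after smoothing $e$ the ends of $f$ would lie on different circles, and smoothing $f$ would merge them. This proves (3).

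Conversely, suppose that (3) holds and $n>0$. A chord that cuts off a shortest arc has consecutive endpoints. Its $0$-smoothing adds a circle to each state of the graph with that chord erased, and its $1$-smoothing adds none. So the chord contributes the factor $\delta-q=q^{-1}$, and induction gives $b=q^{-n}\delta$.
\end{proof}

\section{The cohomology theory}\label{sec:coh}

Fix a coloring system $Z$ on $M$ and an integer $a\ge1$. We first define a filtered complex, for which the identity $d^2=0$ is immediate, and then pass to the associated graded complex.

\subsection{The filtered complex}
For $c\in Z^a$, regard $u_e(c)$ and $s_e(c)$ as elements of $\F^a$. In the case of a plane graph, an element of $W_S^a$ is a coloring of the circles of $S$ by $\F^a$. Let $\Fun(X)$ denote the space of functions $X\to\F$, and put
\[
\widehat\cC_a^{\,i}=\bigoplus_{|S|=i}\Fun(W_S^a).
\]
This space has a basis of indicator functions $[S,c]$ with $c\in W_S^a$. Define
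\begin{equation}\label{eq:d}
d[S,c]=\sum_{e\notin S,\ u_e(c)=0}[S\cup\{e\},c].
\end{equation}
Each term of $d^2[S,c]$ occurs twice, so $d^2=0$. Let $\widehat H_a(Z)$ be the cohomology.

Call $c\in Z^a$ \emph{proper} if $u_e(c)\ne0$ and $s_e(c)\in\{0,u_e(c)\}$ for every $e\in M$. Its \emph{degree} is the number of $e$ with $s_e(c)\neq0$.

\begin{proposition}\label{prop:lee}
$\widehat H^i_a(Z)$ has a basis consisting of the proper elements of degree $i$.
\end{proposition}

\begin{proof}
The differential does not change $c$, so the complex is a direct sum over $c\in Z^a$. The summand of $c$ is zero unless $s_e(c)\in\{0,u_e(c)\}$ for all $e$. When this holds, the condition $c\in W_S^a$ decides whether $e\in S$ if $u_e(c)\ne0$, and it leaves $e$ free if $u_e(c)=0$. The summand is therefore a cube of identity maps. It is acyclic unless it has no free direction, that is, unless $c$ is proper.
\end{proof}

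\subsection{The graded complex}
Let $\Lambda_S$ be the symmetric algebra of the dual space $W_S^*$, modulo the squares of all linear forms. For $e\notin S$ and $S'=S\cup\{e\}$, define $\del_e:\Lambda_S\to\Lambda_{S'}$ according to Lemma~\ref{lem:three}.
\begin{enumerate}
\item For a merge, $\del_e$ is restriction.
\item For a split, $\del_e(g)=u_e\tilde g$, where $\tilde g\in\Lambda_{S'}$ is any element that restricts to $g$. Two choices differ by a multiple of $u_e$, and $u_e^2=0$, so this is well defined.
\item In the neutral case, $\del_e=0$.
\end{enumerate}
Give an element of polynomial degree $p$ in $\Lambda_S$ the \emph{quantum degree} $k(S)+|S|-2p$. Each $\del_e$ preserves this degree. Now put
\[
\cC_a^{\,i}=\bigoplus_{|S|=i}\Lambda_S^{\ot a},\qquad \del=\sum_{S,\ e\notin S}\del_e^{\ot a}.
\]
The $a$ tensor factors give $a$ quantum gradings $j_1,\dots,j_a$, and $\del$ preserves each of them.

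\begin{theorem}\label{thm:complex}
We have $\del^2=0$. The cohomology $H_a(Z)$ of $(\cC_a,\del)$ is the first page of a spectral sequence converging to $\widehat H_a(Z)$, and its graded Euler characteristic is
\begin{equation}\label{eq:chi}
\sum_{S\subset M}(-z_1\cdots z_a)^{|S|}\Bigl(\prod_{\nu=1}^a(z_\nu+z_\nu^{-1})\Bigr)^{k(S)}.
\end{equation}
\end{theorem}

\begin{proof}
Every function on $W_S^a$ is a polynomial, subject only to the relations $x^2=x$ for linear forms $x$. The associated graded algebra for the filtration by degree is therefore $\Lambda_S^{\ot a}$. Let $\mathcal F^J\subset\widehat\cC_a$ be the sum over $S$ of the spaces of functions on $W_S^a$ whose degree $p$ satisfies
\[
a\bigl(k(S)+|S|\bigr)-2p\ \ge\ J.
\]
Then $\mathcal F^J/\mathcal F^{J+1}$ is the part of $\cC_a$ with $j_1+\dots+j_a=J$.

By \eqref{eq:d}, the component of $d$ from $S$ to $S'=S\cup\{e\}$ restricts a function to $(W_S\cap W_{S'})^a$ and then extends it by zero. There are three cases.
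\begin{enumerate}
\item For a merge, this map is restriction. It does not raise $p$, and $k(S)+|S|$ is unchanged.
\item For a split, it sends $g$ to $\tilde g\prod_{\nu=1}^a(1+u_e^{(\nu)})$. Here $\tilde g$ is an extension of the same degree, and $u_e^{(\nu)}$ is $u_e$ on the $\nu$th factor. This raises $p$ by at most $a$, while $k(S)+|S|$ rises by $2$.
\item In the neutral case it is the identity, and $k(S)+|S|$ rises by $1$.
\end{enumerate}
Thus $d$ preserves the filtration, and in each case it induces $\del_e^{\ot a}$ on the associated graded space. This gives $\del^2=0$ and the spectral sequence. Formula~\eqref{eq:chi} holds because $\Lambda_S$ has graded dimension $z^{|S|}(z+z^{-1})^{k(S)}$.
\end{proof}

\begin{remark}
For $Z=Z(\Gamma)$ we have $\Lambda_S=\F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, where $x_i$ is the value on the $i$th circle. A merge identifies two variables, and a split multiplies by the sum of the two new variables. So $\cC_1$ is the complex of \cite{B}, with the same gradings.
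\end{remark}

\section{The cochain complex is invariant under flip moves}\label{sec:flip}

Everything in Section~\ref{sec:coh} is determined by the coloring system, so it is enough to prove the following.

\begin{theorem}\label{thm:flip}
If $\Gamma$ and $\tilde\Gamma$ are plane graphs of the same pair $(G,M)$, then $Z(\Gamma)\cong Z(\tilde\Gamma)$.
\end{theorem}

\begin{proof}
The space $Z=Z(\Gamma)$ and the map $u$ do not involve the embedding, and $s$ involves only the cyclic orders at the vertices. We may therefore treat each component separately. By Theorem~\ref{thm:whitney}, we may assume that $\tilde\Gamma$ is obtained from $\Gamma$ by one flip.

Let $X$ be the set of vertices in the flipping disk, and let $K$ be the set of edges with exactly one end in $X$, so that $|K|\le2$. The flip reverses the cyclic orders at the vertices of $X$. Reversing the order at one end of $e\in M$ changes $s_e$ to $s_e+u_e$, and reversing it at both ends changes nothing. Hence
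\[
\tilde s_e=s_e+u_e\quad(e\in M\cap K),\qquad \tilde s_e=s_e\quad(e\in M\setminus K).
\]
If $M\cap K=\emptyset$, the two systems are equal.

Suppose that $M\cap K\neq\emptyset$. The edges outside $M$ form disjoint cycles, so an even number of them lie in $K$. Thus $K\subset M$. For $c\in Z$, add the values of $c$ on all non-matching half-edges at vertices of $X$. The sum is zero, since each such edge is counted twice, and it also equals $\sum_{e\in K}u_e(c)$. Since $|K|\le2$, the number $\varepsilon(c)=u_e(c)$ is the same for all $e\in K$.

Let $\chi\in Z$ be the indicator function of the non-matching edges with ends in $X$. Then $u(\chi)=0$, and $s_e(\chi)=1$ exactly when $e\in K$. Define
\[
\varphi(c)=c+\varepsilon(c)\chi.
\]
This is a linear involution with $u\circ\varphi=u$. For $e\notin K$ we have $\tilde s_e(\varphi(c))=s_e(c)$. For $e\in K$,
\[
\tilde s_e(\varphi(c))=s_e(c)+\varepsilon(c)+u_e(c)=s_e(c).
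\]
So $\varphi$ is an isomorphism of coloring systems.
\end{proof}

\begin{remark}
Suppose that two circles with variables $x,y$ pass through both edges of $K$. Then $\varphi$ induces the substitution $x_i\mapsto x_i+x+y$ on the circles inside the disk. Since $(x+y)^2=0$, this is the map $1+(x+y)\sum_i\del/\del x_i$ of \cite[Section 5]{B}. Theorem~\ref{thm:flip} therefore gives the uniform explanation of that map which is asked for there.
\end{remark}

We may now write $H_a(G,M)$ and $\widehat H_a(G,M)$. For $a=2$ we have $j_1\equiv j_2\pmod 2$, and we define $\bH^{i,j,m}$ to be the part of $H^i_2$ with $j_1=j+m$ and $j_2=j-m$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Invariance of the complex is Theorem~\ref{thm:flip}. Put $t=z_1z_2$ and $r=z_1/z_2$. Then
\[
z_1^{j_1}z_2^{j_2}=t^jr^m,\qquad (z_1+z_1^{-1})(z_2+z_2^{-1})=t+t^{-1}+r+r^{-1},
\]
so \eqref{eq:chi} becomes \eqref{eq:euler}. The Laurent polynomials $-t$ and $t+t^{-1}+r+r^{-1}$ are algebraically independent. Hence \eqref{eq:euler} determines $\cG(1,B,C)$. This has degree $|M|$ in $B$, and homogenizing it recovers $\cG$.

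For the four color polynomial, let $\zeta=e^{\pi i/3}$, so that $\zeta+\zeta^{-1}=1$. Then $P_4(G,M)$ is the value of \eqref{eq:euler} at $t=q$ and $r=\zeta$. For $\mu\in\mathbb Z/6$, let $X_\mu(q)$ be the graded Euler characteristic of the part of $\bH$ with $m\equiv\mu$. Exchanging the two tensor factors gives $\bH^{i,j,m}\cong\bH^{i,j,-m}$, so $X_\mu=X_{-\mu}$. Therefore
\[
P_4(G,M)=\sum_{\mu}\zeta^\mu X_\mu=X_0+X_1-X_3-X_4.
\]
The required theory has, in bidegree $(i,j)$, the space
\[
\bigoplus_{m\equiv0,1\ (\mathrm{mod}\ 6)}\bH^{i,j,m}(G,M)\ \oplus\bigoplus_{m\equiv3,4\ (\mathrm{mod}\ 6)}\bH^{i-1,j,m}(G,M).\qedhere
\]
\end{proof}

\section{Examples of cohomology calculations}\label{sec:ex}

If $Z_1$ and $Z_2$ are coloring systems on disjoint sets, then the definitions give $\cC_a(Z_1\oplus Z_2)=\cC_a(Z_1)\ot\cC_a(Z_2)$. Define the \emph{reduced} cohomology $\overline H_a$ using the system $Z/N$. If $G$ has $\kappa$ components, then
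\begin{equation}\label{eq:reduced}
H_a(G,M)\cong\overline H_a(G,M)\ot V_a^{\ot\kappa},
\end{equation}
where $V_a$ is the $2^a$-dimensional cohomology of the ungraph. The next result answers the two questions in \cite[Section 5.1]{B}.

\begin{proposition}\label{prop:sum}
Let $(G_1,M_1)$ and $(G_2,M_2)$ be connected, and choose edges $f_i$ of $G_i$ outside $M_i$. Put $T=\overline H_a(G_1,M_1)\ot\overline H_a(G_2,M_2)$.
\begin{enumerate}
\item The connected sum along $f_1$ and $f_2$ has reduced cohomology $T$.
\item The graph obtained by joining $f_1$ to $f_2$ with a new matching edge has reduced cohomology $T\oplus T'$, where $T'$ is $T$ with every grading raised by one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_i$ be the image of $(u,s)$ for $G_i$. In either new graph, adding the defining relations of $Z$ over $M_1$ shows that the two halves of $f_1$ carry the same value. The same holds for $f_2$.

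In case (1), $Z$ consists of the pairs $(c_1,c_2)$ with $c_1(f_1)=c_2(f_2)$. Adding a constant to $c_2$ does not change $(u,s)$, so the image of $(u,s)$ is $L_1\oplus L_2$.

In case (2), $Z$ consists of all pairs. The new edge $e$ has $u_e=0$ and $s_e=c_1(f_1)+c_2(f_2)$, so the image is $L_1\oplus L_2\oplus(0\oplus\F)$. The complex of the last summand consists of two copies of $\F$ joined by a neutral map. The K\"unneth formula finishes both cases.
\end{proof}

\begin{example}\label{ex:theta}
For the theta graph $\theta$, the two states have two circles and one circle, and the edge map is a surjective merge. So $\overline H_1(\theta)$ is one-dimensional, in bidegree $(0,-1)$. The reduced form of $\bH(\theta)$ lies in degree $i=0$ and has graded dimension $t^{-1}+r+r^{-1}$.
\end{example}

\begin{example}\label{ex:K4}
For $K_4$ with any perfect matching, the states with zero, one and two crossings have one, one and two circles respectively. The two maps out of $\emptyset$ are neutral. The other two are splits, and they agree in the reduced complex. Recording the degree $i$ by $h^i$, the reduced form of $\bH$ has Poincar\'e polynomial
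\[
1+ht+h^2t^2(t+r+r^{-1}).
\]
At $h=-1$, $t=1$ and $r=\zeta$, this equals $2$. Multiplying by the loop value $3$ gives the six $3$-edge colorings of $K_4$.
\end{example}

\begin{example}\label{ex:unlink}
Let $Y$ be obtained from Example~\ref{ex:K4} by replacing each matching edge with a string consisting of a matching edge, a digon and a second matching edge. A string contributes $1+q^2=q\delta$ times the $0$-smoothing and $-2q$ times the $1$-smoothing. The $2$-factor polynomial of $Y$ is therefore
\[
(q\delta)^2\delta+2(q\delta)(-2q)\delta+(-2q)^2\delta^2=q^2\delta^3.
\]
The state $\emptyset$ and the four states $\{e\}$ each have one circle, so $\del=0$ on $\cC^0_1$. Let $\xi\in\cC_1^1$ be the sum, over the four states $\{e\}$, of the variable of that circle. Consider the two maps into a state $\{e,f\}$. If $e$ and $f$ lie in the same string, both are neutral. Otherwise both are splits, and both send the variable to $x_1x_2$. Hence $\del\xi=0$, and $H_1(Y)$ is nonzero in degree $i=1$.
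\end{example}

Example~\ref{ex:unlink} is a counterpart of the links with trivial Jones polynomial found in \cite{EKT}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:detect} gives the equivalence of (1) and (3), together with the formula for the polynomial. If (2) holds, then \eqref{eq:reduced} shows that $G$ is connected and that $\overline H_1$ is one-dimensional, which gives (1). If (3) holds, then removing chords with consecutive endpoints expresses $(G,M)$ as a connected sum of theta graphs. So (2) follows from Proposition~\ref{prop:sum} and Example~\ref{ex:theta}.

Finally, $Y\#\theta\#\theta$ has polynomial $\delta^3$, and its cohomology is nonzero in degree $1$. Three disjoint circles have the same polynomial, and their cohomology lies in degree $0$.
\end{proof}

\section{Polynomial and cohomology invariants of arbitrary graphs}\label{sec:all}

Let $G=(V,E)$ be any graph, and let $\Cyc(G)\subset\F^E$ be its cycle space. For a function $p$ on $V$, write $Dp(vw)=p(v)+p(w)$. Define a coloring system on the set $E$ by
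\[
Z(G)=\Cyc(G)\oplus\F^V,\qquad u(z,p)=z,\qquad s(z,p)=Dp.
\]
Both sides of \eqref{eq:iso} vanish, because cycles are orthogonal to cuts. Put $H_a(G)=H_a(Z(G))$, $\widehat H_a(G)=\widehat H_a(Z(G))$, and
\[
P(G,\lambda)=\sum_{S\subset E}(-1)^{|S|}\lambda^{k(S)}.
\]
By \eqref{eq:chi}, the Euler characteristic of $H_a(G)$ is $P(G,2^a)$, and the graded Euler characteristic of $\bH(G)$ at $t=1$ is $P(G,2+r+r^{-1})$.

The \emph{blow-up} $\Gamma^\flat$ of a trivalent plane graph $\Gamma$ replaces each vertex by a triangle. The original edges form its perfect matching.

\begin{lemma}\label{lem:blow}
If $\Gamma$ is a plane graph of a trivalent graph $G$, then $Z(\Gamma^\flat)\cong Z(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected, so that both null spaces are one-dimensional. The non-matching edges of $\Gamma^\flat$ are the corners of $\Gamma$. Functions on corners that are constant on faces give all pairs $(u,s)=(z,0)$ with $z\in\Cyc(G)$, because face boundaries span the cycle space. Functions that are constant at each vertex give all pairs $(0,Dp)$. Together these pairs span a space of dimension $|E|$. By \eqref{eq:iso}, the image of $(u,s)$ is isotropic for a nondegenerate form on $\F^E\oplus\F^E$, so it is no larger. The two systems therefore have the same image.
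\end{proof}

A proper element of $Z(G)^a$ is a pair $(z,p)$ in which $z$ is a nowhere-zero $\F^a$-flow and $p:V\to\F^a$ satisfies
\begin{equation}\label{eq:hom}
Dp(e)\in\{0,z(e)\}\qquad\text{for all }e\in E.
\end{equation}
Its degree is the number of edges on which $Dp$ is nonzero.

\begin{lemma}\label{lem:even}
If $a\le3$, then every proper element of $Z(G)^a$ has even degree.
\end{lemma}

\begin{proof}
Embed $\F^a$ in the additive group of the field $\F_8$. We claim that
\begin{equation}\label{eq:trace}
\Tr\bigl((x^6+y^6)(x+y)\bigr)=1\qquad\text{for distinct }x,y\in\F_8.
\end{equation}
If $x$ or $y$ is zero, the left side is $\Tr(1)=1$. Otherwise it is $\Tr(w)+\Tr(w^{-1})$, with $w=x/y\notin\F$. One of $w$ and $w^{-1}$ is a root of $T^3+T+1$ and has trace $0$. The other is a root of $T^3+T^2+1$ and has trace $1$. This proves the claim.

Since $z$ is a flow,
\[
0=\sum_{v\in V}\Tr\Bigl(p(v)^6\sum_{e\ni v}z(e)\Bigr)=\sum_{e=vw}\Tr\Bigl(\bigl(p(v)^6+p(w)^6\bigr)z(e)\Bigr),
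\]
where loops are counted twice in the inner sum. An edge with $Dp(e)=0$ contributes $0$ on the right. Every other edge has $z(e)=p(v)+p(w)$ and contributes $1$, by \eqref{eq:trace}.
\end{proof}

In a $2^a$-cycle double cover of a trivalent graph, each edge receives two distinct colors from $\F^a$. The three pairs at a vertex are the three pairs in a set of three colors. Adding the two colors on each edge therefore gives a nowhere-zero flow, which we call the flow of the cover.

\begin{lemma}\label{lem:cdc}
Let $G$ be trivalent, let $a\in\{2,3\}$, and let $z$ be a nowhere-zero $\F^a$-flow. The number of $2^a$-cycle double covers with flow $z$ equals the number of solutions $p$ of \eqref{eq:hom}.
\end{lemma}

\begin{proof}
The graph has no bridge, and hence no loop. Let $\Pi_v$ be the two-dimensional subspace spanned by the values of $z$ at $v$. For $e\ni v$, choose $h_{v,e}\in\Pi_v\setminus\{0,z(e)\}$.

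Suppose that a cover with flow $z$ has colors $\alpha,\beta,\gamma$ at $v$, and put $\tau_v=\alpha+\beta+\gamma$. The pair of colors on $e\ni v$ is then $\tau_v+h_{v,e}+\{0,z(e)\}$. Conversely, each $\tau_v\in\F^a$ gives a valid triple of pairs at $v$. So the covers with flow $z$ correspond to the solutions $\tau:V\to\F^a$ of
\begin{equation}\label{eq:inhom}
\tau_v+\tau_w\equiv h_{v,e}+h_{w,e}\pmod{z(e)}\qquad(e=vw).
\end{equation}
The associated homogeneous system is \eqref{eq:hom}. It remains to show that \eqref{eq:inhom} has a solution. For $a=2$, take $\tau=0$.

For $a=3$, solvability is the main lemma of \cite{OAI}, and we recall its proof. By linear duality, it suffices to consider functionals $\eta_e$ on $\F^3$ that satisfy $\eta_e(z(e))=0$ for all $e$ and $\sum_{e\ni v}\eta_e=0$ for all $v$, and to show that
\[
\sum_v\sum_{e\ni v}\eta_e(h_{v,e})=0.
\]
Fix $v$, and evaluate $\sum_{e\ni v}\eta_e=0$ on the three values of $z$ at $v$. This shows that the three numbers $\eta_e(h_{v,e})$ are equal. If they equal $1$, then all three $\eta_e$ are nonzero. If they equal $0$, then all three $\eta_e$ lie in the one-dimensional annihilator of $\Pi_v$, so an even number of them are nonzero. In both cases the inner sum is the parity of the number of nonzero $\eta_e$ at $v$. Summing over $v$ counts each such edge twice.
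\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:blow} identifies $H_a(G)$ with the cohomology of the blow-up in the planar trivalent case, and Theorem~\ref{thm:complex} gives the spectral sequence. By Proposition~\ref{prop:lee}, the proper pairs $(z,p)$ form a basis of $\widehat H_a(G)$. Since $p=0$ always solves \eqref{eq:hom}, this proves (1).

The first statement in (2) is Lemma~\ref{lem:even}. For the second, let $G=K_6$, and let $p$ take as its six values $0$, the four standard basis vectors of $\F^4$, and their sum. These values are distinct and add to zero, so $z=Dp$ is a nowhere-zero flow. The pair $(z,p)$ is proper and has degree $15$.

For (3), the spectral sequence preserves the Euler characteristic. By (2), the Euler characteristic of $\widehat H_a(G)$ is its dimension. By Lemma~\ref{lem:cdc}, that dimension is the number of $2^a$-cycle double covers.
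\end{proof}

\section{Conclusion}

One binary vector space underlies the states, the differential and the flip moves of a perfect matching graph. Working with that space gives a cohomology for the full bracket of \cite{B}, and it extends the cohomology of the blow-up to all graphs.

Several problems remain. The conjecture in \cite{B} on $4$-regular graphs involves flips across six strands, which Theorem~\ref{thm:flip} does not cover. Example~\ref{ex:unlink} compares two different graphs, so it does not settle the version of Baldridge's conjecture that asks for two matchings of the same graph.

The main problem is nonvanishing. By Theorem~\ref{thm:B} and Jaeger's $8$-flow theorem \cite{J}, $\widehat H_3(G)$ is nonzero exactly when $G$ is bridgeless. For $\widehat H_2$, nonvanishing on bridgeless planar graphs is the four color theorem, and nonvanishing on bridgeless graphs with no Petersen minor is Tutte's $4$-flow conjecture.

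\end{document}
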